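\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Nta}{N^{(t)}_{t-a}}

\begin{document}

\title{A backward equation for the frequency spectrum of a splitting tree
with neutral Poissonian mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a splitting tree whose individuals mutate at a constant rate,
each mutation producing a new type, and the numbers $A(k,t)$ of mutant types
with $k$ carriers at time $t$. Champagnat and Henry obtained recursive
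formulas for all the joint factorial moments of these numbers by means of Palm
theory. We give a short proof which needs no random measure and no enumeration
of mutations. Cutting the genealogy at its oldest branching point gives a
Riccati equation for the generating function, and the moment formulas are the
coefficients of its integrated form. The same equation closes the recursion.
Combined with a renewal identity, the method also yields a short proof of the
almost sure and $L^2$ convergence of the frequency spectrum in the
supercritical case.
\end{abstract}

\bigskip
\noindent{\it MSC subject classifications:} Primary 60J80; secondary 92D10,
60J85, 60F15.

\medskip
\noindent{\it Key words and phrases.} splitting tree -- coalescent point
process -- frequency spectrum -- infinite alleles model -- backward equation
-- Riccati equation -- law of large numbers.

\section{Introduction}

A splitting tree \cite{GK,L10} describes a population whose members have
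i.i.d.\ lifetimes and produce children one at a time, at a constant rate. We
let each individual also mutate at a constant rate, always to a type never
seen before. The genetic diversity at time $t$ is then summarized by the
\emph{frequency spectrum} $(A(k,t))_{k\ge1}$, which counts the mutant types
according to their number of living carriers.

Champagnat and Lambert \cite{CL} computed the mean of $A(k,t)$. They also
derived its almost sure behaviour from the theory of branching processes
counted by random characteristics \cite{N}. Champagnat and Henry \cite{CH}
then found a recursion for all joint factorial moments, and deduced a law of
large numbers without that theory. Their approach is continued in \cite{H}.
They write the number of tuples of mutations as an integral against the
mutation measure, rebuild the genealogy by grafting a random number of
subtrees at a given level, and take expectations through an extension of
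Campbell's formula which they prove by Palm theory. A second enumeration is
needed to close the recursion. Their law of large numbers uses in addition the
Yule process of individuals with infinite descent, the independence of
residual lifetimes, a rate of convergence for the scale function, and a
comparison with a second Yule process.

The aim of this work is to prove the three main theorems of \cite{CH}, in the
same generality, without any of these steps. We record the spectrum together
with the number of carriers of the ancestral type. This state transforms very
simply when the tree is extended towards the past: a branching adds an
independent copy of it, and a mutation moves the ancestral family into the
spectrum. Its generating function therefore solves a Riccati equation, and all
the moment formulas follow at once by differentiating one quotient.

Several ingredients have a history. A backward equation in the age of the tree
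was used in \cite[Section 6]{CL} to compute the expected homozygosity, and the
method is attributed there to Lambert \cite{L09}. It reflects the known link
between coalescent point processes and time-inhomogeneous pure-birth trees
(see e.g.\ \cite{DL}). Our contribution is to write such an equation for the
whole law of the spectrum, and to recognize the recursion of \cite{CH} as its
integrated form. In the law of large numbers, solving a renewal equation with
a random forcing term is a device from the theory of Hawkes processes
\cite{DFH}; see \cite{X} for such equations in the setting of
Crump--Mode--Jagers processes. Passing from discrete to continuous time by
monotonicity is an argument of Harris \cite{Ha}. Gunnarsson, Leder and Zhang
\cite{GLZ} applied it to the site frequency spectrum of a Markov branching
process, written as a difference of increasing processes.

Section \ref{sec:model} presents the model and the only result on splitting
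trees that we use, Lambert's description of the genealogy \cite{L10}. It does
not involve mutations, and it is also the starting point of \cite{CH}. The
theorems are stated in Section \ref{sec:results}. The backward equation is
established in Section \ref{sec:backward}, the moment formulas in Section
\ref{sec:moments}, and the law of large numbers in Section \ref{sec:lln}.

\section{Splitting trees and their genealogy at a fixed time}
\label{sec:model}

The population starts from one ancestor, born at time $0$. Lifetimes are
independent copies of a random variable $V$ with arbitrary law $\PP_V$ on
$(0,\infty]$. While alive, each individual gives birth at rate $b>0$ and
mutates at rate $\theta$, according to independent Poisson processes. A child
receives the current type of its parent, and a mutation replaces the type of
its carrier by a new one.

Let $N_t$ be the population size at time $t$. Let $Z_0(t)$ be the number of
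living individuals of the ancestral type, called \emph{clonal}, and $A(k,t)$
the number of other types having exactly $k$ living carriers. We write
$\PP_t=\PP(\,\cdot\mid N_t>0)$, with expectation $\EE_t$, and $\PP_\infty$ for
$\PP$ conditioned on non-extinction. Put
\[
h(s)=b\,\PP(V>s),\qquad
\psi(\lambda)=\lambda-b\,\EE\big[1-e^{-\lambda V}\big]
=\lambda\Big(1-\int_0^\infty e^{-\lambda s}h(s)\,ds\Big),\quad\lambda>0 .
\]
Let $\alpha$ be the positive root of $\psi$ if there is one (the supercritical
case), and $\alpha=0$ otherwise. The \emph{scale function} $W$ is the
continuous non-decreasing function on $[0,\infty)$ whose Laplace transform is
$1/\psi$ on $(\alpha,\infty)$. It satisfies $W(0)=1$.

\begin{thm}[Lambert \cite{L10}]
\label{thm:cpp}
Under $\PP_t$, the individuals alive at time $t$ can be labelled
$0,\dots,N_t-1$ so that the lineages of $i<j$ separate at time
$t-\max(H_{i+1},\dots,H_j)$, where the list $(H_1,\dots,H_{N_t-1})$ has the
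law of a sequence of i.i.d.\ copies of a variable $H$ with
$\PP(H>s)=1/W(s)$, stopped just before its first value larger than $t$.
\end{thm}

The tree formed by these lineages is the \emph{coalescent point process} (CPP)
at time $t$. We measure \emph{depth} backwards from time $t$, so that the
leaves have depth $0$, the branching points have depths $H_i$, and the root
has depth $t$. Given this tree, the mutations on it form a Poisson process of
rate $\theta$ per unit length. A leaf carries the type of the most recent
mutation on its lineage, and is clonal if there is none.

For $0\le a<t$, let $\Nta$ be the number of ancestors at time $t-a$ of the
population alive at time $t$. Under $\PP_t$ it equals
$1+\mathrm{Card}\{1\le i<N_t: H_i>a\}$. Since $\PP(H>t\mid H>a)=W(a)/W(t)$,
\begin{equation}
\label{eq:geom}
\PP_t\big(\Nta=m\big)=p(1-p)^{m-1},\quad m\ge1,\qquad
\text{where } p=\frac{W(a)}{W(t)} .
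\end{equation}
In particular $N_t$ is geometric with mean $W(t)$ under $\PP_t$.

Let $*$ denote convolution on $[0,\infty)$. Comparing Laplace transforms gives
\begin{equation}
\label{eq:renewal}
W=1+h*W .
\end{equation}
If $\varphi$ is locally bounded and $J(t)=\int_0^t\varphi$, with $J=0$ on
$[-\infty,0]$, then Fubini's theorem gives
\begin{equation}
\label{eq:fubini}
(h*\varphi)(t)=b\int_{(0,\infty]}\big(J(t)-J(t-v)\big)\,\PP_V(dv).
\end{equation}
Hence $W$ is locally Lipschitz, and $H$ has density $W'/W^2$ on $(0,\infty)$.
All derivatives in time below are derivatives of locally Lipschitz functions,
and identities between them hold almost everywhere. Finally, set
\[
W_\theta(t)=1+\int_0^te^{-\theta a}W'(a)\,da .
\]
Its Laplace transform is $(\lambda+\theta)/(\lambda\psi(\lambda+\theta))$, so
this is the clonal scale function of \cite{CL,CH}.

\section{Statement of main results}
\label{sec:results}

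The following statements are Theorems 3.1--3.3 of \cite{CH}. The first two
hold for all $b$, $\theta$, $\PP_V$ and $t>0$. Summation indices take values in
$\mathbb N=\{0,1,\dots\}$ or in $\mathbb N^r$.

\begin{thm}
\label{thm:single}
For all integers $n,k\ge1$,
\begin{multline*}
\EE_t\bigg[\binom{A(k,t)}{n}\bigg]
=\EE_t\Bigg\{\int_0^t\theta\Nta\sum_{j_1+\dots+j_{\Nta}=n-1}
\EE_a\bigg[\binom{A(k,a)}{j_1}\ind_{Z_0(a)=k}\bigg]\\
\times\prod_{m=2}^{\Nta}\EE_a\bigg[\binom{A(k,a)}{j_m}\bigg]\,da\Bigg\}.
\end{multline*}
\end{thm}

For the joint moments, fix distinct positive integers $k_1,\dots,k_r$ (see
Remark \ref{rem:repeat} for repeated values). Let $\be_1,\dots,\be_r$ be the
unit vectors of $\mathbb N^r$, and write
\[
\binom{\bA(t)}{\bn}=\prod_{i=1}^r\binom{A(k_i,t)}{n_i},
\qquad \bn=(n_1,\dots,n_r)\in\mathbb N^r .
\]

\begin{thm}
\label{thm:joint}
For every $\bn\in\mathbb N^r\setminus\{0\}$,
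\begin{multline}
\label{eq:main}
\EE_t\bigg[\binom{\bA(t)}{\bn}\bigg]
=\sum_{\ell=1}^r\EE_t\Bigg\{\int_0^t\theta\Nta
\sum_{\bj_1+\dots+\bj_{\Nta}=\bn-\be_\ell}
\EE_a\bigg[\binom{\bA(a)}{\bj_1}\ind_{Z_0(a)=k_\ell}\bigg]\\
\times\prod_{m=2}^{\Nta}\EE_a\bigg[\binom{\bA(a)}{\bj_m}\bigg]\,da\Bigg\}.
\end{multline}
\end{thm}

The terms involving $Z_0(a)$ are computed in Subsection \ref{ssec:clonal}, so
that every moment is determined by those of lower order.

\begin{thm}
\label{thm:lln}
Assume $\alpha>0$. There is a random variable $\mathcal E$, equal to $0$ on
extinction and exponential with parameter $1$ under $\PP_\infty$, such that as
$t\to\infty$,
\[
e^{-\alpha t}N_t\to\frac{\mathcal E}{\psi'(\alpha)},\qquad
e^{-\alpha t}\big(A(k,t)\big)_{k\ge1}\to
\frac{\mathcal E}{\psi'(\alpha)}\,(c_k)_{k\ge1},
\qquad\text{a.s.\ and in }L^2,
\]
where
\[
c_k=\int_0^\infty\frac{\theta e^{-\theta a}}{W_\theta(a)^2}
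\Big(1-\frac1{W_\theta(a)}\Big)^{k-1}da .
\]
The second convergence holds for each coordinate, and also for the $\ell^1$
norm.
\end{thm}

\section{A backward equation for the allelic partition}
\label{sec:backward}

A \emph{state} is a finitely supported sequence $x=(x_0,x_1,\dots)$ of
non-negative integers. Its size is $|x|=x_0+\sum_{k\ge1}kx_k$. The state of
the population is
\[
S_t=\big(Z_0(t),A(1,t),A(2,t),\dots\big),
\]
so that $|S_t|=N_t$ and $S_0=(1,0,0,\dots)$. Let $\tau$ be the map that gives
a new type to the clonal family: if $x_0=k\ge1$, it replaces $x_0$ by $0$ and
$x_k$ by $x_k+1$, and if $x_0=0$ it does nothing. Note that
$\tau\circ\tau=\tau$ and $|\tau x|=|x|$.

\begin{prop}
\label{prop:backward}
Let $f$ be a real function on states, with $|f(x)|$ bounded by a polynomial in
$|x|$. Then $t\mapsto\EE_t[f(S_t)]$ is locally Lipschitz on $[0,\infty)$, and
\begin{equation}
\label{eq:backward}
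\frac{d}{dt}\Big(W(t)\,\EE_t[f(S_t)]\Big)
=W'(t)\,\EE_t\big[f(S_t+\widetilde S_t)\big]
+\theta W(t)\,\EE_t\big[f(\tau S_t)-f(S_t)\big],
\end{equation}
where, under $\PP_t$, $\widetilde S_t$ is an independent copy of $S_t$.
\end{prop}

\begin{proof}
Let $\nu$ be the law of $H$. By Theorem \ref{thm:cpp}, $\PP_t$ gives to a list
$(y_1,\dots,y_n)\in(0,t]^n$, $n\ge0$, the weight
$W(t)^{-1}\nu(dy_1)\cdots\nu(dy_n)$. Almost every non-empty list can be written
uniquely as $(L,a,L')$, where $a$ is its maximum and $L,L'$ are arbitrary,
possibly empty, lists with entries less than $a$. Its weight is then
\[
\frac{1}{W(t)}\cdot W(a)\PP_a(dL)\cdot\nu(da)\cdot W(a)\PP_a(dL')
=\frac{W'(a)\,da}{W(t)}\,\PP_a(dL)\,\PP_a(dL').
\]
Let $D$ be the depth of the oldest branching point, with $D=0$ if $N_t=1$. We
have shown that $D$ has law $dW(a)/W(t)$ on $[0,t]$, where
$dW(a)=\delta_0(da)+W'(a)\,da$, and that given $D=a>0$ the two subtrees issued
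from this point are independent CPPs at time $a$.

Call \emph{stem} the edge between depths $D$ and $t$. Let $x$ be the state
obtained by ignoring the mutations on the stem, and $\mu_a$ its law given
$D=a$. Then $\mu_0$ is the Dirac mass at $S_0$. For $a>0$, the two subtrees
share no mutant type, so $\mu_a$ is the law of $S_a+\widetilde S_a$ under
$\PP_a$. Given $D=a$ and $x$, the stem has no mutation with probability
$e^{-\theta(t-a)}$, and then $S_t=x$. Otherwise its most recent mutation gives
its type to the $x_0$ leaves that were clonal, the older ones have no effect,
and $S_t=\tau x$. With $g=f\circ\tau-f$, this reads
\begin{equation}
\label{eq:mild}
W(t)\,\EE_t[f(S_t)]
=\int_{[0,t]}\Big(\mu_a(f\circ\tau)-e^{-\theta(t-a)}\mu_a(g)\Big)\,dW(a).
\end{equation}
Both $\mu_a(f\circ\tau)$ and $\mu_a(g)$ are locally bounded in $a$, because
$N_a$ is geometric with mean $W(a)$. So the right-hand side is locally
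Lipschitz in $t$, with derivative
\[
W'(t)\,\mu_t(f)+\theta\int_{[0,t]}e^{-\theta(t-a)}\mu_a(g)\,dW(a).
\]
As $g\circ\tau=0$, formula \eqref{eq:mild} applied to $g$ shows that the last
integral is $W(t)\,\EE_t[g(S_t)]$.
\end{proof}

\section{Proofs of the moment formulas}
\label{sec:moments}

\subsection{Proof of Theorems \ref{thm:single} and \ref{thm:joint}}

We use formal power series in $u=(u_1,\dots,u_r)$. Expectations, as well as
derivatives and integrals in time, act on each coefficient, so no question of
convergence arises. Put
\[
f(x)=\prod_{i=1}^r(1+u_i)^{x_{k_i}},\qquad
\Phi_a=\EE_a[f(S_a)],\qquad
\Psi_a=\sum_{\ell=1}^ru_\ell\,\EE_a\big[f(S_a)\ind_{Z_0(a)=k_\ell}\big].
\]
The coefficient of $u^{\bn}$ in $f(S_a)$ is $\binom{\bA(a)}{\bn}$, and
Proposition \ref{prop:backward} applies to each coefficient of $f$. Since
\begin{equation}
\label{eq:f}
f(x+y)=f(x)f(y)\qquad\text{and}\qquad
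f(\tau x)-f(x)=f(x)\sum_{\ell=1}^ru_\ell\ind_{x_0=k_\ell},
\end{equation}
it gives the Riccati equation
\begin{equation}
\label{eq:riccati}
(W\Phi)'=W'\Phi^2+\theta W\Psi,\qquad\Phi_0=1 .
\end{equation}

Fix $t$. To remove the quadratic term, we substitute $\Phi_a$ in the
generating function of the geometric law \eqref{eq:geom}. This amounts to
considering $W(a)\Phi_a/\Delta_a$, where
\[
\Delta_a=W(a)\Phi_a+W(t)(1-\Phi_a),\qquad 0\le a\le t .
\]
The constant term of $\Delta_a$ is $W(a)\ge1$, so $\Delta_a$ has an inverse,
whose coefficients are Lipschitz in $a$. By the quotient rule and
\eqref{eq:riccati},
\begin{equation}
\label{eq:quotient}
\frac{d}{da}\,\frac{W(a)\Phi_a}{\Delta_a}
=W(t)\,\frac{(W\Phi)'(a)-W'(a)\Phi_a^2}{\Delta_a^2}
=\theta\,\Psi_a\,\frac{W(a)W(t)}{\Delta_a^2}.
\end{equation}
On the other hand, by \eqref{eq:geom},
$\EE_t[\Nta\,\xi^{\Nta-1}]=p\,(1-(1-p)\xi)^{-2}$ for $\xi$ near $1$, and hence
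as power series in $\xi-1$. Since $\Phi_a-1$ has no constant term, we may take
$\xi=\Phi_a$, and the result is $W(a)W(t)/\Delta_a^2$.

The quotient $W(a)\Phi_a/\Delta_a$ equals $1$ at $a=0$ and $\Phi_t$ at $a=t$.
Integrating \eqref{eq:quotient} therefore gives
\begin{equation}
\label{eq:gf}
\Phi_t=1+\int_0^t\EE_t\Big[\theta\,\Nta\,\Psi_a\,\Phi_a^{\Nta-1}\Big]\,da .
\end{equation}
All coefficients in the integrand are non-negative, so the integral and the
expectation can be exchanged. The coefficient of $u^{\bn}$ in \eqref{eq:gf} is
then exactly \eqref{eq:main}. This proves Theorem \ref{thm:joint}, and Theorem
\ref{thm:single} is the case $r=1$. \qed

\begin{rem}
\label{rem:repeat}
The assumption that the $k_i$ are distinct is implicit in \cite{CH}, and it is
needed. Indeed, for $k_1=k_2=k$ and $\bn=(1,1)$, the right-hand side of
\eqref{eq:main} is $\EE_t[A(k,t)(A(k,t)-1)]$ rather than $\EE_t[A(k,t)^2]$.
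For arbitrary $k_i$, the sum in \eqref{eq:f} becomes
$\prod_\ell(1+u_\ell\ind_{x_0=k_\ell})-1$. The same proof then gives
\eqref{eq:main} with the outer sum taken over the non-empty sets
$L\subset\{1,\dots,r\}$ on which $k_\ell$ is constant, and with
$\sum_{\ell\in L}\be_\ell$ in place of $\be_\ell$.
\end{rem}

\subsection{Joint moments of the frequency spectrum and the clonal family}
\label{ssec:clonal}

The remaining terms of \eqref{eq:main} are coefficients in $z$ of
\[
F_{\bn}(t,z)=\EE_t\bigg[\binom{\bA(t)}{\bn}z^{Z_0(t)}\bigg],\qquad z\in[0,1].
\]
We write $[z^k]$ for the coefficient of $z^k$, and set
\[
\beta=\frac{W'}{W},\qquad
\Gamma(t,z)=\frac{e^{-\theta t}W(t)}{(z+(1-z)W_\theta(t))^2}.
\]
The first formula below is due to Champagnat and Lambert \cite{CL}.

\begin{prop}
\label{prop:clonal}
For $k\ge1$,
\begin{equation}
\label{eq:clonal}
\PP_t(Z_0(t)=k)=\frac{e^{-\theta t}W(t)}{W_\theta(t)^2}
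\Big(1-\frac1{W_\theta(t)}\Big)^{k-1},
\end{equation}
and for $\bn\ne0$,
\begin{multline}
\label{eq:closure}
F_{\bn}(t,z)=\int_0^t\frac{\Gamma(t,z)}{\Gamma(a,z)}\bigg\{
\beta(a)\sum_{\substack{\bj+\bj'=\bn\\ \bj,\bj'\ne0}}
F_{\bj}(a,z)F_{\bj'}(a,z)\\
+\theta F_{\bn}(a,1)
+\theta\sum_{\ell:\,n_\ell\ge1}[z^{k_\ell}]F_{\bn-\be_\ell}(a,z)\bigg\}\,da .
\end{multline}
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:backward} to the multiplicative function
$z^{x_0}f(x)$, whose value at $\tau x$ is $f(\tau x)$. For
$F=\sum_{\bn}F_{\bn}u^{\bn}$ we obtain
\begin{equation}
\label{eq:F}
\partial_tF=\beta F(F-1)+\theta(\Phi+\Psi-F),\qquad F(0,z)=z .
\end{equation}
The constant term is $\partial_tF_0=(1-F_0)(\theta-\beta F_0)$. For $z<1$ we
have $F_0<1$, because $\PP_t(Z_0(t)>0)\ge e^{-\theta t}$. So
$e^{-\theta t}W/(1-F_0)$ has derivative $e^{-\theta t}W'$ and initial value
$1/(1-z)$, whence
\[
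1-F_0(t,z)=\frac{e^{-\theta t}W(t)\,(1-z)}{z+(1-z)W_\theta(t)} .
\]
Expanding in $z$ gives \eqref{eq:clonal}. This expression also shows that
$\partial_t\log\Gamma=\beta(2F_0-1)-\theta$. For $\bn\ne0$, the coefficient of
$u^{\bn}$ in \eqref{eq:F} is thus the linear equation
$\partial_tF_{\bn}=(\partial_t\log\Gamma)F_{\bn}+\{\cdots\}$, with the braces
of \eqref{eq:closure} and with $F_{\bn}(0,z)=0$. Its solution is
\eqref{eq:closure}.
\end{proof}

This closes the recursion. Once the $F_{\bj}$ of total order less than that of
$\bn$ are known, \eqref{eq:main} gives $F_{\bn}(\cdot,1)$, and
\eqref{eq:closure} then gives $F_{\bn}$.

\section{Almost sure convergence of the population size and of the frequency
spectrum}
\label{sec:lln}

From now on $\alpha>0$. We use two textbook facts.

The first is the key renewal theorem \cite[Section XI.1]{F}. If $q$ is a
probability density on $[0,\infty)$ with finite mean $m$, and $g$ is directly
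Riemann integrable, then the locally bounded solution of $w=g+q*w$ tends to
$m^{-1}\int g$. By \eqref{eq:renewal}, it applies with $g(t)=e^{-\alpha t}$,
$q=gh$, $w=gW$ and $m=\psi'(\alpha)/\alpha$. Hence
\begin{equation}
\label{eq:Wasym}
e^{-\alpha t}W(t)\longrightarrow1/\psi'(\alpha).
\end{equation}
In particular $e^{-\alpha t}W(t)$ is bounded away from $0$ and $\infty$.

The second is the isometry for point processes with a continuous compensator
\cite[Section II.3]{IW}. If $Q$ is the number of points in a deterministic set
of times and marks, and its compensator $\widehat Q$ is integrable, then
$\EE[Q-\widehat Q]=0$ and $\EE[(Q-\widehat Q)^2]=\EE[\widehat Q]$.

Let $t_n=\sqrt n$. For a process $X$, write $X\rightsquigarrow L$ if
$e^{-\alpha t}X_t\to L$ in $L^2(\PP)$ as $t\to\infty$, and almost surely along
$(t_n)$. This relation is linear.

\begin{lem}
\label{lem:grid}
{\rm(i)} If $\EE[X_t^2]=\mathcal O(te^{\alpha t})$, then
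$X\rightsquigarrow0$.

{\rm(ii)} If $X$ is non-decreasing and $X\rightsquigarrow L$, then
$e^{-\alpha t}X_t\to L$ a.s.\ as $t\to\infty$.
\end{lem}

\begin{proof}
For (i), the $L^2$ convergence is clear, and $\sum_nt_ne^{-\alpha t_n}<\infty$
shows that the series $\sum_n(e^{-\alpha t_n}X_{t_n})^2$ converges a.s. For
(ii), use $X_{t_n}\le X_t\le X_{t_{n+1}}$ on $[t_n,t_{n+1}]$ and
$t_{n+1}-t_n\to0$.
\end{proof}

\subsection{Growth of the population}

Let $B_t$ and $U_t$ be the numbers of births and of mutations in the whole
population during $(0,t]$, and let $I_t=\int_0^tN_s\,ds$. Since
$\EE[N_s]\le W(s)$, we have $\EE[I_t]=\mathcal O(e^{\alpha t})$.

Reveal the lifetime of each individual at its birth. The pairs (birth time,
lifetime) of the individuals other than the ancestor then form a point process
with compensator $bN_s\,ds\,\PP_V(dv)$, and the mutation times have
compensator $\theta N_s\,ds$. Apart from the ancestor, $N_t$ counts the pairs
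$(s,v)$ with $s\le t<s+v$, and the compensator of this count is
$(h*N)(t)\le bI_t$. By the isometry,
\begin{equation}
\label{eq:noise}
B_t-bI_t,\quad U_t-\theta I_t\quad\text{and}\quad R_t:=N_t-(h*N)(t)
\quad\text{have second moments }\mathcal O(e^{\alpha t}),
\end{equation}
and $\EE[R_t]=\PP(V>t)$. By Minkowski's inequality,
$Y=\int_0^\infty e^{-\alpha s}|R_s|\,ds$ is in $L^2$. We define
\[
\mathcal E=\alpha\int_0^\infty e^{-\alpha s}R_s\,ds .
\]

\begin{prop}
\label{prop:pop}
We have $I\rightsquigarrow\mathcal E/(\alpha\psi'(\alpha))$ and
$N\rightsquigarrow\mathcal E/\psi'(\alpha)$. The variable $\mathcal E$
vanishes on extinction, and is exponential with parameter $1$ under
$\PP_\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:renewal}, $W*R=(W-h*W)*N=1*N=I$, that is,
\[
e^{-\alpha t}I_t=\int_0^te^{-\alpha(t-s)}W(t-s)\;e^{-\alpha s}R_s\,ds .
\]
By \eqref{eq:Wasym} and dominated convergence, this is at most $CY$ for a
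constant $C$, and it tends a.s.\ to $L=\mathcal E/(\alpha\psi'(\alpha))$. By
\eqref{eq:fubini} and dominated convergence again,
\[
e^{-\alpha t}(h*N)(t)=b\int e^{-\alpha t}(I_t-I_{t-v})\,\PP_V(dv)
\longrightarrow b\,\EE\big[1-e^{-\alpha V}\big]L=\alpha L\quad\text{a.s.},
\]
and the left-hand side is at most $bCY$. Both limits therefore hold in $L^2$
as well. Since $R\rightsquigarrow0$ by Lemma \ref{lem:grid}(i), we get
$N=h*N+R\rightsquigarrow\alpha L$.

It follows that $\mathcal E=0$ a.s.\ on extinction. As
$\EE[\mathcal E]=\alpha\int_0^\infty e^{-\alpha s}\PP(V>s)\,ds>0$,
non-extinction has positive probability. The events $\{N_t>0\}$ decrease to
it, so $\PP_t\to\PP_\infty$ in total variation. For $y>0$,
\[
\PP_t\big(N_t>yW(t)\big)=\big(1-1/W(t)\big)^{\lfloor yW(t)\rfloor}
\longrightarrow e^{-y}.
\]
Thus, under $\PP_\infty$, $N_t/W(t)$ converges in law to the exponential
distribution with parameter $1$. It also converges in probability to
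$\mathcal E$.
\end{proof}

\subsection{Convergence of the frequency spectrum}

The backward equation shows that the spectrum stays close to a multiple of the
population size.

\begin{lem}
\label{lem:var}
For each $k\ge1$,
$\EE\big[(A(k,t)-c_kN_t)^2\big]=\mathcal O(te^{\alpha t})$.
\end{lem}

\begin{proof}
The function $f(x)=x_k-c_k|x|$ is additive, and
$f(\tau x)=f(x)+\ind_{x_0=k}$. Let $m_j(t)=\EE_t[f(S_t)^j]$. Proposition
\ref{prop:backward}, applied to $f$ and $f^2$, gives
\begin{align*}
(Wm_1)'&=2W'm_1+\theta W\,\PP_t(Z_0(t)=k),\\
(Wm_2)'&=2W'(m_2+m_1^2)+\theta W\,\EE_t\big[(2f(S_t)+1)\ind_{Z_0(t)=k}\big],
\end{align*}
or equivalently
\[
\Big(\frac{m_1}W\Big)'=\frac{\theta\,\PP_t(Z_0(t)=k)}{W},\qquad
\Big(\frac{m_2}W\Big)'=2m_1^2\,\frac{W'}{W^2}
+\frac{\theta\,\EE_t\big[(2f(S_t)+1)\ind_{Z_0(t)=k}\big]}{W}.
\]
By \eqref{eq:clonal}, the right-hand side of the first equation has integral
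$c_k$ over $[0,\infty)$. Since $m_1(0)=-c_k$,
\[
|m_1(t)|\le W(t)\int_t^\infty\frac{\theta\,da}{W(a)},
\]
which is bounded by \eqref{eq:Wasym}. In the second equation, the first term
is therefore integrable on $[0,\infty)$. The other term is bounded, because
$|f(S_t)|\le(1+c_k)N_t$ and $\EE_t[N_t]=W(t)$. Hence
$m_2(t)=\mathcal O(tW(t))$. Finally $f(S_t)=0$ when $N_t=0$, so
$\EE[f(S_t)^2]\le m_2(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Lemmas \ref{lem:var} and \ref{lem:grid}(i), together with Proposition
\ref{prop:pop}, give
$A(k,\cdot)\rightsquigarrow c_k\mathcal E/\psi'(\alpha)$. This includes the
convergence in $L^2(\PP)$, and hence in $L^2(\PP_\infty)$.

For the almost sure convergence, let
\[
K_t=B_t+(1+B_t-N_t)+U_t
\]
be the total number of births, deaths and mutations up to time $t$. By
\eqref{eq:noise}, Lemma \ref{lem:grid}(i) and Proposition \ref{prop:pop}, $K$
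has a limit in the sense of $\rightsquigarrow$. Each event changes the number
of carriers of only one existing type, so it lowers $A(k,\cdot)$ by at most
one. It also lowers $N$ by at most one. The processes $K$, $K+N$ and
$K+A(k,\cdot)$ are thus non-decreasing, and Lemma \ref{lem:grid}(ii) applies
to each of them. Taking differences, $e^{-\alpha t}N_t$ and
$e^{-\alpha t}A(k,t)$ converge a.s.\ to the stated limits.

Lastly, $\sum_{k>m}A(k,t)\le N_t/m$ for every $m\ge1$, and
$\sum_kc_k\le\theta\int_0^\infty da/W(a)<\infty$ by \eqref{eq:clonal}. These
tail bounds turn the convergence of $e^{-\alpha t}N_t$ and of each coordinate
into convergence for the $\ell^1$ norm, both a.s.\ and in $L^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} N.~Champagnat and B.~Henry. Moments of the frequency spectrum of
a splitting tree with neutral Poissonian mutations. \emph{Electron. J.
Probab.} 21, 2016. arXiv:1509.06500.

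\bibitem{CL} N.~Champagnat and A.~Lambert. Splitting trees with neutral
Poissonian mutations I: Small families. \emph{Stochastic Process. Appl.} 122,
2012. arXiv:1009.0680.

\bibitem{DFH} S.~Delattre, N.~Fournier and M.~Hoffmann. Hawkes processes on
large networks. \emph{Ann. Appl. Probab.} 26, 2016.

\bibitem{DL} J.-J.~Duchamps and A.~Lambert. Mutations on a random binary tree
with measured boundary. \emph{Ann. Appl. Probab.} 28:2141--2187, 2018.

\bibitem{F} W.~Feller. \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{GK} J.~Geiger and G.~Kersting. Depth-first search of random trees,
and Poisson point processes. In \emph{Classical and Modern Branching
Processes}, IMA Vol. Math. Appl. 84. Springer, 1997.

\bibitem{GLZ} E.~B.~Gunnarsson, K.~Leder and X.~Zhang. Limit theorems for the
site frequency spectrum of neutral mutations in an exponentially growing
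population. \emph{Stochastic Process. Appl.} 182:104565, 2025.

\bibitem{Ha} T.~E.~Harris. \emph{The Theory of Branching Processes}. Springer,
1963.

\bibitem{H} B.~Henry. Approximations of the allelic frequency spectrum in
general supercritical branching populations. arXiv:1701.07281, 2017.

\bibitem{IW} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations
and Diffusion Processes}, 2nd edition. North-Holland, 1989.

\bibitem{L09} A.~Lambert. The allelic partition for coalescent point
processes. \emph{Markov Process. Related Fields} 15, 2009. arXiv:0804.2572.

\bibitem{L10} A.~Lambert. The contour of splitting trees is a L\'evy process.
\emph{Ann. Probab.} 38:348--395, 2010.

\bibitem{N} O.~Nerman. On the convergence of supercritical general (C-M-J)
branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57:365--395, 1981.

\bibitem{X} W.~Xu. Scaling limits for Crump--Mode--Jagers processes with
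immigration via stochastic Volterra equations. arXiv:1809.05931, 2018.

\end{thebibliography}

\end{document}
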